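\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\sExt}{{\mathcal E}xt}
\newcommand{\sHom}{{\mathcal H}om}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
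\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\title[Primitive automorphisms in high codimension]{Sheaves of rank two and odd dimensional manifolds with primitive birational automorphisms isomorphic in high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd $\ell\ge 5$, we construct a smooth rational variety and a Calabi-Yau manifold of dimension $\ell$, each with a primitive birational automorphism of positive topological entropy which is an isomorphism in codimension $\lfloor \ell/4\rfloor$. No iterate of these maps preserves a foliation. A birational automorphism which is an isomorphism in codimension at least $\ell/2$ is biregular.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$. A {\it Calabi-Yau manifold} is a simply-connected smooth projective variety $M$ with trivial canonical bundle and with $H^0(\Omega_M^j)=0$ for $0<j<\dim M$.

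This note concerns the following question of Oguiso (cf. \cite[Questions 1.1, 1.9]{Og19}):

\begin{question}\label{q1}
In which dimensions $\ell\ge 2$ do smooth rational varieties and Calabi-Yau manifolds carry primitive biregular automorphisms of positive topological entropy?
\end{question}

We recall the notion of primitivity, due to D.-Q. Zhang \cite{Zh09}, together with a measure of how close a birational map is to being biregular.

\begin{definition}\label{def1}
Let $M$ be a smooth projective variety and $f\in\Bir(M)$.
\begin{enumerate}
\item $f$ is {\it primitive} if there is no dominant rational map $\pi:M\dashrightarrow B$ with connected fibers and $0<\dim B<\dim M$ such that $\pi\circ f=f_B\circ\pi$ for some $f_B\in\Bir(B)$.
\item $f$ is {\it isomorphic in codimension $k$} if it restricts to an isomorphism $M\setminus Z\to M\setminus Z'$, where $Z$ and $Z'$ are closed subsets of codimension $>k$.
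\end{enumerate}
\end{definition}

Examples as in Question \ref{q1} are known for $\ell=2$ (\cite{Ca99}, \cite{BK09}, \cite{Mc07}) and for $\ell=3$ (\cite{OT15}). In higher dimensions, the main theorem of \cite{Og19} gives the following for these two classes of varieties:

\begin{theorem}[{\cite[Theorem 1.7 (2)--(5)]{Og19}}]\label{thmOg}
Let $\ell\ge 4$. Among smooth rational varieties of dimension $\ell$, and also among Calabi-Yau manifolds of dimension $\ell$, there is one with a primitive birational automorphism $f$ of first dynamical degree $d_1(f)>1$. If $\ell$ is even, $f$ can be chosen biregular.
\end{theorem}

For odd $\ell$, these maps are far from biregular. The rational examples are monomial maps of $\BP^{\ell}$, which contract divisors. The Calabi-Yau examples are of Wehler type \cite{CO15}, and are composed of flops with centers of codimension two. See \cite{Og18} for examples of Picard number two, and \cite{Og26} for an extension of the primitivity arguments of \cite{Og18}, \cite{Og19}, with corrections.

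On blow-ups of $\BP^{\ell}$, maps with $d_1>1$ which are isomorphic in codimension one are constructed for all $\ell$ by Perroni and Zhang \cite{PZ14} and by Bedford, Diller and Kim \cite{BDK15}. Bedford, Cantat and Kim \cite{BCK14} found such maps of rational threefolds with no invariant foliation. We know of no construction in the literature which gives, in either class and in every odd dimension, primitive maps isomorphic in codimension two.

Our main result provides a codimension which grows linearly with $\ell$:

\begin{theorem}\label{main}
Let $\ell\ge 5$ be odd. Then there are a smooth projective rational variety of dimension $\ell$ and a Calabi-Yau manifold of dimension $\ell$, each with a birational automorphism $f$ such that:
\begin{enumerate}
\item $f$ is isomorphic in codimension $\lfloor \ell/4\rfloor$;
\item no iterate $f^n$ $(n\ge 1)$ preserves a foliation, and in particular every $f^n$ is primitive;
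\item $d_1(f)$ is a Salem number of degree $10$, and
$$h_{\rm top}(f)\ge\lfloor \ell/4\rfloor\log d_1(f)>0 .$$
\end{enumerate}
\end{theorem}

See Section 2 for foliations and for the entropy of a birational map. Adding the biregular examples quoted above, we obtain:

\begin{corollary}\label{cor1}
For each $\ell\ge 2$, there are a smooth projective rational variety and a Calabi-Yau manifold of dimension $\ell$, each with a primitive birational automorphism of positive topological entropy which is isomorphic in codimension $\lfloor\ell/4\rfloor$.
\end{corollary}

A birational automorphism which is isomorphic in codimension $k\ge\ell/2$ is biregular (Proposition \ref{purity}). So the codimension in Theorem \ref{main} is, up to rounding, half of what an affirmative answer to Question \ref{q1} would require.

The even dimensional examples of \cite{Og19} come from Hilbert schemes of points, that is, from sheaves of rank one on a surface. We use sheaves of rank two, on a Coble surface for the rational examples and on an Enriques surface for the Calabi-Yau examples. Their moduli spaces occur in all odd dimensions. An automorphism of the surface moves the polarization, so it acts on the moduli space only birationally. We bound the loci where it is not an isomorphism in Proposition \ref{wall}, by the dimension count of Qin \cite{Qi93}, Friedman-Qin \cite{FQ95} and Ellingsrud-G\"ottsche \cite{EG95}. The main new point is the absence of invariant foliations (Theorem \ref{nofol}). We prove it by describing the tangent and cotangent bundles along the divisor of sheaves which are not locally free (Section 5).

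The varieties themselves are of known types. Rationality of moduli spaces of bundles on rational surfaces is studied by Costa and Mir\'o-Roig \cite{CM02}. That sheaves on Enriques surfaces yield Calabi-Yau manifolds of every odd dimension was discovered by Sacc\`a \cite{Sa19}; see also \cite{Ki98} and \cite{NY20}. In Section 7 we give short proofs of the cases that we need.

We do not settle Question \ref{q1}, and we do not know the answer to the following weaker question:

\begin{question}\label{q2}
Can $\lfloor\ell/4\rfloor$ in Theorem \ref{main} (1) be replaced by $(\ell-1)/2$?
\end{question}

\section{Entropy, foliations and isomorphisms in high codimension}

This section fixes terminology and records some standard facts. Let $M$ be a smooth projective variety of dimension $\ell$ and $f\in\Bir(M)$. We write $N^1(M)$ for the group of divisors modulo numerical equivalence.

If $f$ is isomorphic in codimension one, then $(f^n)^*=(f^*)^n$ on $N^1(M)$, and $d_1(f)$ is the spectral radius of $f^*$. As $f^*$ preserves the pseudo-effective cone, we then have
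\begin{equation}\label{d1}
d_1(f)=\lim_{n\to\infty}\|(f^n)^*B\|^{1/n}\quad\text{for every big class } B .
\end{equation}

The {\it topological entropy} $h_{\rm top}(f)$ is defined by Bowen's formula, using $(n,\epsilon)$-separated sets of points whose forward orbits avoid the indeterminacy locus (see \cite{Gu05}). It is the usual entropy if $f$ is biregular.

A {\it foliation} is a saturated subsheaf $\sG\subset T_M$, closed under the Lie bracket, with $0<{\rm rank}\,\sG<\ell$. It is a subbundle outside its singular set, which has codimension $\ge2$. Its {\it conormal sheaf} $\sN\subset\Omega^1_M$ is the annihilator of $\sG$. Outside the singular set, $\sN$ carries Bott's connection along the leaves. The fibers of a map $\pi$ as in Definition \ref{def1} (1) define an $f$-invariant foliation. So $f$ is primitive if it preserves no foliation.

\begin{proposition}\label{purity}
If $f$ is isomorphic in codimension $k\ge\ell/2$, then $f\in\Aut(M)$.
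\end{proposition}

\begin{proof}
Let $Z$, $Z'$ be as in Definition \ref{def1} (2) and let $\Gamma\subset M\times M$ be the graph of $f$. Outside $Z\times Z'$, both projections $\Gamma\to M$ are local isomorphisms. If one of them is not an isomorphism, then it contracts a divisor of $\Gamma$, by van der Waerden's purity theorem, as $M$ is smooth. Hence $\ell-1\le\dim Z+\dim Z'\le 2(\ell-k-1)\le\ell-2$, which is absurd.
\end{proof}

\section{Enriques surfaces, Coble surfaces and Salem numbers}

A {\it Coble surface} is the blow-up $S$ of $\BP^2$ at the ten nodes of an irreducible rational nodal sextic. The strict transform $C\simeq\BP^1$ of the sextic is the unique member of $|-2K_S|$, and $K_S^2=-1$, $C^2=-4$. For an Enriques surface we put $C=\emptyset$.

{\it From now on, $S$ is a very general Coble surface or a very general Enriques surface, and $K=K_S$.} In both cases there is a canonical double cover $\tau:\tilde S\to S$, branched along $C$, such that $\tilde S$ is a K3 surface and $\tau_*\sO_{\tilde S}=\sO_S\oplus K$. We set
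$$S^{\circ}:=\tilde S\setminus\tau^{-1}(C),\qquad \Lambda:=K^{\perp}\subset N^1(S).$$
The lattice $\Lambda$ is even and unimodular of signature $(1,9)$. We have $N^1(S)=\Lambda$ in the Enriques case and $N^1(S)=\Lambda\oplus\Z K$ in the Coble case. Let $\sP$ be the component of $\{x\in\Lambda_{\R}\mid x^2>0\}$ on which ample classes are positive.

We use two known facts; see \cite{BP83} for Enriques surfaces, and \cite{CD12}, \cite{DK13} for Coble surfaces.

\begin{theorem}\label{surf}
\begin{enumerate}
\item The image of $\Aut(S)$ in ${\rm O}(\Lambda)$ has finite index.
\item The map $\tau^*:\Pic(S)\to\Pic(\tilde S)$ is surjective.
\end{enumerate}
\end{theorem}

For (2), recall that the surfaces $\tilde S$ have $10$ (resp. $9$) moduli in the Enriques (resp. Coble) case, so that a very general one has the same Picard number as $S$. Every line bundle on $\tilde S$ is then invariant under the covering involution. It descends, since the fixed locus is empty or connected.

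\begin{lemma}\label{surf2}
\begin{enumerate}
\item Every $h\in\sP$ is nef, and $h\cdot B>0$ for every irreducible curve $B\ne C$.
\item $\Pic(S^{\circ})=\Lambda$. The surface $S^{\circ}$ has no non-zero vector field and no non-trivial connected finite \'etale cover.
\item There is $g\in\Aut(S)$, acting trivially on $\Pic(S)/2\Pic(S)$, whose characteristic polynomial on $\Lambda$ is a Salem polynomial of degree $10$. Every positive power of $g$ has the same properties.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $(-2)$-curve on $S$ would be disjoint from $C$. Its preimage would consist of two disjoint $(-2)$-curves, having the same class by Theorem \ref{surf} (2). This is impossible. As $K\cdot B\le0$, the adjunction formula shows that either $B^2\ge0$ or $B$ is a $(-1)$-curve. The projection $B'=B+(B\cdot K)K$ of $B$ to $\Lambda$ is the class of a non-zero effective $\Q$-divisor, and $B'^2=B^2+(B\cdot K)^2\ge0$. So $B'\in\overline{\sP}\setminus\{0\}$ and $h\cdot B=h\cdot B'>0$. Finally $h\cdot C=0$.

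(2) The first assertion follows from Theorem \ref{surf} (2), as the ramification curve has class $-\tau^*K$. The others are clear in the Enriques case. In the Coble case, $S^{\circ}$ is the smooth locus of the surface $\bar S$ with one node, obtained from $\tilde S$ by contracting the ramification curve. Vector fields on $(\C^2\setminus\{0\})/\pm1$ extend to the minimal resolution, and $\tilde S$ has no non-zero vector field. A connected \'etale cover of $S^{\circ}$ of degree $d$ extends to a finite cover of $\bar S$ with at most nodes and with trivial canonical class. Its minimal resolution is a K3 surface or an abelian surface, of Euler number at least $d\cdot e(S^{\circ})=22d$. So $d=1$.

(3) By Theorem \ref{surf} (1) and Borel's density theorem, $\Aut(S)$ acts irreducibly on $\Lambda_{\R}$. A group of isometries of a hyperbolic lattice of even rank which acts irreducibly over $\R$ contains an element whose characteristic polynomial is a Salem polynomial (\cite[Theorem 3.6 (2)]{Og19}). Powers of a Salem number are Salem numbers of the same degree. So a suitable power of this element will do.
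\end{proof}

We fix such a $g$, and denote its Salem number by $\lambda$. Note that {\it $g$ has no non-zero periodic vector in $\Lambda_{\Q}$}.

\section{Moduli spaces of sheaves with birational automorphisms of positive topological entropy}

In this section we construct our maps (Set-up \ref{setup}) and bound their entropy from below (Proposition \ref{entropy}). We refer to \cite{HL10} for generalities on moduli of sheaves.

Fix an odd integer $\ell\ge5$, and write
$$\ell+3=\Delta_0+4k,\qquad \Delta_0\in\{4,6\},\qquad k=\lfloor\ell/4\rfloor\ge1 .$$
Choose a line bundle $L$ on $S$ whose class $\xi_0$ lies in $\Lambda$ and satisfies $\xi_0^2=-\Delta_0$. As $\Lambda$ is even, $\xi_0\notin2\Lambda$. We consider torsion free sheaves $F$ of rank two with $\det F\simeq L$, and put $\Delta(F)=4c_2(F)-c_1(F)^2$. A saturated subsheaf of rank one gives an exact sequence
\begin{equation}\label{ext}
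0\to A\otimes I_{Z_1}\to F\to B\otimes I_{Z_2}\to0 ,
\end{equation}
with line bundles $A$, $B$ and finite subschemes $Z_1$, $Z_2$, of total length $m$ say. The class $\xi$ of $A\otimes B^{-1}$ satisfies
\begin{equation}\label{xi}
\xi\in\xi_0+2N^1(S),\qquad \Delta(F)=4m-\xi^2 .
\end{equation}

Call $h\in\sP$ {\it general} if it is orthogonal to no non-zero vector of $\Lambda$. Then $\xi\cdot h\neq0$ for all $\xi\in\xi_0+2N^1(S)$. The sheaf $F$ is {\it $h$-stable} if $\xi\cdot h<0$ for all sequences \eqref{ext}.

For a fixed $\Delta$, the {\it walls} $\xi^{\perp}$, with $\xi\in\xi_0+2N^1(S)$ and $-\Delta\le\xi^2<0$, are locally finite in the positive cone of $S$, and a general $h$ lies on none of them. By \eqref{xi} and the Hodge index theorem, for sheaves with $\Delta(F)=\Delta$ and for all ample classes $H$ close to $h$, the $h$-stability is equivalent both to slope stability and to slope semistability with respect to $H$. Such $H$ exist, since $h$ is nef. So the $h$-stable sheaves with $\Delta(F)=\Delta$ have a projective moduli space $M_h(\Delta)$.

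\begin{proposition}\label{smooth}
Let $h$ be general. Then $\Hom(F,F\otimes K)=0$ for $F\in M_h(\Delta)$, and $M_h(\Delta)$ is smooth of pure dimension $\Delta-3$, unless it is empty. In the Enriques case, its canonical class is numerically trivial.
\end{proposition}

\begin{proof}
The sheaf $\tau^*F$ is slope semistable for $\tau^*H$, for all ample $H$ close to $h$, and hence for $\tau^*h$. By Theorem \ref{surf} (2), a rank one subsheaf of the same slope would give a class in $\xi_0+2N^1(S)$ orthogonal to $h$. So $\tau^*F$ is stable, hence simple. Since
$$\Hom(\tau^*F,\tau^*F)=\Hom(F,F)\oplus\Hom(F,F\otimes K),$$
we get $\Ext^2(F,F)^*=\Hom(F,F\otimes K)=0$. So $M_h(\Delta)$ is smooth at $F$, of dimension $1-\chi(F,F)=\Delta-3$.

Let $\sF$ be a (possibly twisted) universal sheaf and let $p$ be the projection to $M_h(\Delta)$. By the Grothendieck-Riemann-Roch theorem, the canonical class is the degree one part of $p_*({\rm ch}(\sF)^{\vee}{\rm ch}(\sF){\rm td}_S)$. The class ${\rm ch}(\sF)^{\vee}{\rm ch}(\sF)$ has components only in even complex degrees. In the Enriques case so does ${\rm td}_S$, and the last assertion follows.
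\end{proof}

\begin{proposition}\label{wall}
Let $h,h'\in\sP$ be general. The sheaves in $M_h(\Delta)$ which are not $h'$-stable form a closed subset of codimension at least $(\Delta-2)/4$.
\end{proposition}

\begin{proof}
The subset is closed, as stability is an open condition. Each of its members is a non-split extension \eqref{ext} with $\xi\cdot h<0<\xi\cdot h'$. As $h$ and $h'$ are nef and orthogonal to $K$, neither $\xi$ nor $K-\xi$ is effective. So $\Hom$ and $\Ext^2$ from $B\otimes I_{Z_2}$ to $A\otimes I_{Z_1}$ vanish, and by the Riemann-Roch theorem
$$e:=\dim\Ext^1(B\otimes I_{Z_2},A\otimes I_{Z_1})=m-1-\frac{\xi^2-K\cdot\xi}{2}.$$
There are countably many choices of $A$. For each of them, the extensions depend on at most $2m+e-1$ parameters. By \eqref{xi}, their codimension is at least
$$\Delta-3-(2m+e-1)=\frac{\Delta-\xi^2}{4}-1-\frac{K\cdot\xi}{2}.$$
Write $\xi=\eta+2yK$ with $\eta\in\Lambda$ and $y\in\Z$, taking $y=0$ in the Enriques case. Then $\xi^2=\eta^2-4y^2$ and $K\cdot\xi=-2y$, so this number equals
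$$\frac{\Delta-\eta^2}{4}-1+y^2+y .$$
The vector $\eta$ is non-zero and orthogonal to a point of the segment $[h,h']\subset\sP$. Hence $\eta^2\le-2$. As $y^2+y\ge0$, the result follows.
\end{proof}

\begin{lemma}\label{bottom}
There are a general $h\in\sP$ and a vector bundle $E_0\in M_h(\Delta_0)$, trivial on $C$, which is $(g^n)^*h$-stable for all $n\in\Z$.
\end{lemma}

\begin{proof}
As $\chi(L)=1-\Delta_0/2<0$, there is a non-split extension $0\to L\to E\to\sO_S\to0$. It has $\Delta(E)=\Delta_0$, and it is trivial on $C$, since $L\cdot C=0$. Choose $h_0\in\sP$ orthogonal to $\xi_0$, so that $E$ is slope semistable for $h_0$. Choose a general $h$ with $\xi_0\cdot h<0$, so close to $h_0$ that every wall meeting $[h_0,h]$ contains $h_0$.

Suppose that a saturated line subsheaf $A\subset E$ has $\xi\cdot h>0$. Since $\xi\cdot h_0\le0$, we get $\xi\cdot h_0=0$, that is, $A\cdot h_0=0$. Also $A\not\subset L$, since otherwise $\xi\cdot h\le\xi_0\cdot h<0$. So $A$ maps non-trivially to $\sO_S$, and $A=\sO_S(-aC)$ by Lemma \ref{surf2} (1). In the Coble case, $\Delta_0\ge-\xi^2=\Delta_0+16a^2$ forces $a=0$. So in both cases the extension splits, a contradiction. Thus $E$ is $h$-stable.

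Since $(\Delta_0-2)/4>0$, Proposition \ref{wall} shows that a very general point $E_0$ of the component of $M_h(\Delta_0)$ through $E$ has the required properties.
\end{proof}

\begin{setup}\label{setup}
Fix $h$ and $E_0$ as in Lemma \ref{bottom}. Let $Q\subset M_h(\ell+3)$ be the closure of the set of kernels of surjections $E_0\to\C_{x_1}\oplus\dots\oplus\C_{x_k}$, with distinct points $x_i$. It is irreducible and consists of subsheaves of $E_0$ of colength $k$. Let $M$ be the connected component of $M_h(\ell+3)$ containing $Q$. It is a smooth projective variety of dimension $\ell$.

Choose a line bundle $L'$ with $g_*L\otimes L'^{2}\simeq L$, and put
$$f(F):=g_*F\otimes L' .$$
This is an isomorphism from $M_h(\ell+3)$ to $M_{g_*h}(\ell+3)$. By Proposition \ref{wall}, it restricts to an isomorphism between two open subsets of $M_h(\ell+3)$ whose complements have codimension at least $(\ell+1)/4>k$. So $f$ permutes the components. Replacing $g$ and $f$ by a power, we assume that $f$ preserves $M$. Then {\it $f\in\Bir(M)$ is isomorphic in codimension $k$}.
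\end{setup}

We call the length of $F^{\vee\vee}/F$ the {\it colength} of $F$. It equals the length of $\sExt^1(F,\sO_S)$, and is upper semicontinuous on $M$.

\begin{proposition}\label{entropy}
$h_{\rm top}(f)\ge k\log\lambda$.
\end{proposition}

\begin{proof}
For $F\in M$, we have $\Delta(F^{\vee\vee})\ge3$ by Proposition \ref{smooth}, so the colength of $F$ is at most $k$. Hence the sheaves of colength $k$ form a compact subset $W\subset M$. The support cycle of $\sExt^1(F,\sO_S)$ defines a continuous map $W\to\Sym^k(S)$, which intertwines $f$ with the automorphism $g^{(k)}$ induced by $g$. By the choice of $E_0$, the orbits of all points of $Q$ avoid the indeterminacy locus and stay in $W$. Moreover $Q$ surjects onto $\Sym^k(S)$. By uniform continuity, $(n,\epsilon)$-separated sets for $g^{(k)}$ lift to $(n,\epsilon')$-separated subsets of $Q$, with $\epsilon'$ independent of $n$. So $h_{\rm top}(f)\ge h_{\rm top}(g^{(k)})$. The right hand side is the entropy of $g\times\dots\times g$ on the finite cover $S^k$, which is $k\log\lambda$ by the Gromov-Yomdin theorem.
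\end{proof}

For a vector bundle $E\in M_h(\ell-1)$, let $\BP(E)$ be the $\BP^1$-bundle of quotients $E\to\C_x$. Taking kernels gives a morphism
$$j_E:\BP(E)\to M_h(\ell+3).$$
Let $M'\subset M_h(\ell-1)$ be the open set of vector bundles $E$ which are trivial on $C$ and satisfy $j_E(\BP(E))\subset M$.

\begin{lemma}\label{boundary}
The set $M'$ is non-empty, and a general member of $M$ is locally free. When $E$ runs over a component of $M'$, the threefolds $j_E(\BP(E))$ sweep out a dense subset of a divisor of $M$.
\end{lemma}

\begin{proof}
Choose distinct points $x_1,\dots,x_k\notin C$ and quotients $E_0\to\C_{x_i}$. Let $F_i$ be the kernel of $E_0\to\C_{x_1}\oplus\dots\oplus\C_{x_i}$. We show by induction that $F_i$ deforms in $M_h(\Delta_0+4i)$ to a vector bundle trivial on $C$. Suppose that $F_{i-1}$ deforms to such a bundle $E$. Extending the quotient at $x_i$ along the deformation, we deform $F_i$ to the kernel $F$ of a surjection $E\to\C_{x_i}$. The sheaves near $F$ are trivial on $C$ and have colength at most one. By Proposition \ref{smooth}, those of colength one depend on at most
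$$\dim M_h(\Delta_0+4i-4)+3=\dim M_h(\Delta_0+4i)-1$$
parameters. This completes the induction, and the case $i=k$ gives the first two assertions.

The kernel $F$ of $E\to\C_x$ determines $E=F^{\vee\vee}$. It also determines the point of $\BP(E)$, as $E$ is simple. Since $\dim M'=\ell-4$, the last assertion follows.
\end{proof}

\section{The tangent bundle along sheaves which are not locally free}

{\it In this section we fix $E\in M'$.} The main result is Proposition \ref{key}. We put
$$P:=\BP(E),\qquad P^{\circ}:=P\times_SS^{\circ},\qquad R:=T_{P/S}=\sO_P(2)\otimes L^{-1},$$
and we often omit pullbacks from the notation. On $S^{\circ}$, the bundle $K$ is trivial and $T_S=T_{S^{\circ}}$.

We have $\Pic(P^{\circ})_{\Q}=\Lambda_{\Q}\oplus\Q R$. The {\it degree} of a class is the product of $h$ with its $\Lambda$-component, and the degree of a sheaf is that of its determinant. For $N\in\Pic(S^{\circ})=\Lambda$, the $\Lambda$-component of $\sO_P(a)\otimes N$ is $N+a\xi_0/2$. Since $h$ is general and $\xi_0\notin2\Lambda$, {\it the line bundles of degree zero on $P^{\circ}$ are the powers of $R$}.

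\begin{lemma}\label{A}
\begin{enumerate}
\item Every non-zero effective divisor on $P^{\circ}$ has positive degree. In particular, regular functions on $P^{\circ}$ are constant.
\item Every rank one subsheaf of the pullback of $T_{S^{\circ}}$ to $P^{\circ}$ has negative degree.
\item The sequence $0\to R\to T_{P^{\circ}}\to T_{S^{\circ}}\to0$ does not split.
\item For $i=0,1$, the natural map $H^1(S,\sEnd(E)\otimes K^i)\to H^1(P^{\circ},R\otimes K^i)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The bundles $\tau^*E$ and $T_{\tilde S}$ are slope semistable for $\tau^*H$, for all ample $H$ close to $h$; for $T_{\tilde S}$ this follows from Yau's theorem. So $\Sym^a(\tau^*E)$ and $\Sym^a(\tau^*E)\otimes T_{\tilde S}$ are semistable for these classes, and hence for $\tau^*h$. A section over $S^{\circ}$ extends to $\tilde S$ after a twist by a multiple of $C$, and this twist does not change slopes. It follows that the degrees in (1) are $\ge0$ and those in (2) are $\le0$. We have to exclude degree zero.

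(1) Suppose that a prime divisor $D\in|\sO_P(a)\otimes N|$ has degree zero. Then $a$ is even, and $a\neq0$ by Lemma \ref{surf2} (1). The discriminant of the binary form defining $D$ is a non-zero section of $(L^a\otimes N^2)^{a-1}\simeq\sO_{S^{\circ}}$. It has no zero, again by Lemma \ref{surf2} (1). So $D\to S^{\circ}$ is a connected finite \'etale cover of degree $a\ge2$, contrary to Lemma \ref{surf2} (2).

(2) A subsheaf of degree zero gives a non-zero section $s$ of $R^b\otimes T_{S^{\circ}}$, with $b\ge0$. As $S^{\circ}$ has no non-zero vector field, $b\ge1$. Locally on $S^{\circ}$, the section $s$ is a pair of binary forms of degree $2b$. Their Jacobian is a section of $R^{2b-1}$, so it vanishes identically by (1). Hence the two forms are proportional. That is, $s$ is a section of $R^b\otimes N$ for a saturated line subsheaf $N\subset T_{S^{\circ}}$. Its divisor is non-zero and has degree $N\cdot h\le0$, contrary to (1).

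(3) A splitting is a connection on the $\BP^1$-bundle $P^{\circ}\to S^{\circ}$. It induces a connection on the bundle $\sEnd_0(E)$ of traceless endomorphisms, which is the direct image of $R$. By (1), this bundle has no non-zero section over $S^{\circ}$. As $\Omega^2_{S^{\circ}}$ is trivial, the curvature is such a section. So the connection is flat. Its monodromy group is a finitely generated linear group, hence residually finite, hence trivial by Lemma \ref{surf2} (2). Thus $\sEnd_0(E)$ has non-zero holomorphic sections over $S^{\circ}$. They are algebraic by Hartogs' theorem and GAGA, because $S^{\circ}$ is the complement of at most one point in a normal projective surface. This is a contradiction.

(4) Put $G=\sEnd_0(E)\otimes K^i$. As $H^1(S,K^i)=0$, the map is the composition
$$H^1(S,G)\to H^1(S\setminus C,G)=\varinjlim_m H^1(S,G(mC))\to H^1(S^{\circ},\tau^*G).$$
The second arrow is injective by the trace map. In the Coble case, $E|_C$ is trivial, so $G(mC)|_C$ is a sum of line bundles of degree $2i-4m<0$ for $m\ge1$. Hence $H^0(G(mC)|_C)=0$, and the first arrow is injective too.
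\end{proof}

We now treat the tangent and cotangent bundles of $M$ simultaneously. Put
$$V_0:=j_E^*T_M,\qquad V_1:=j_E^*\Omega_M^1,$$
$$R_i:=R\otimes K^i,\qquad W_i:=H^1(S,\sEnd(E)\otimes K^i)\qquad(i=0,1).$$
By Proposition \ref{smooth} and Serre duality, $\dim W_i=\ell-4$.

\begin{proposition}\label{filt}
For $i=0,1$, there is a subbundle $V_i'\subset V_i$ of corank one with an exact sequence
\begin{equation}\label{Vi}
0\to R_i\to V_i'\to(T_S\otimes K^i)\oplus(W_i\otimes\sO_P)\to0 .
\end{equation}
The preimage of the first summand is $T_P\otimes K^i$. The extension class of the second summand is, up to sign, the natural map $W_i\to H^1(P,R_i)$. Moreover, $V'_i$ is the annihilator of $R_{1-i}$. On each fiber of $P\to S$, the subbundles $R_i\subset V_i'$ form the Harder-Narasimhan filtration of $V_i$.
\end{proposition}

\begin{proof}
Let $\iota:P\to P\times S$ be the graph of the projection $P\to S$, and let $p:P\times S\to P$ be the first projection. The morphism $j_E$ classifies the family
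$$\sF:=\ker(E\to\iota_*\sO_P(1))$$
on $P\times S$. By deformation theory and Serre duality, $V_i=\sExt^1_p(\sF,\sF\otimes K^i)$.

The bundle $T_P$ is the tangent bundle of the Quot scheme $P$, that is, $T_P=p_*\sHom(\sF,\iota_*\sO_P(1))$. So the connecting homomorphism gives
$$\alpha:T_P\otimes K^i\to V_i .$$
Next, $\sHom(\sF,E)=\sEnd(E)$, and its image in $\sHom(\sF,\iota_*\sO_P(1))=\iota_*T_P$ is $\iota_*R$. So we have an exact sequence of $P$-flat sheaves
\begin{equation}\label{End}
0\to\sEnd(\sF)\to\sEnd(E)\to\iota_*R\to0 .
\end{equation}
Put $B_i=R^1p_*(\sEnd(\sF)\otimes K^i)$. The local-to-global spectral sequence gives
$$\beta:B_i\to V_i .$$
The space $H^0(\sEnd(E)\otimes K^i)$ consists of scalars for $i=0$ and vanishes for $i=1$, so it maps to zero in $R_i$. Thus \eqref{End} yields
$$0\to R_i\to B_i\to W_i\otimes\sO_P\to0 .$$
The class of this extension is induced by the morphism
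$$R\Gamma(S,\sEnd(E)\otimes K^i)\otimes\sO_P\to R_i$$
obtained by applying $Rp_*$ to \eqref{End}. This morphism is restriction along $\iota$, so the class is as stated.

Consider the fibers at a point $F=\ker(E\to\C_x)$ of $P$. The map $\alpha$ is injective there, since $\Hom(F,F\otimes K^i)=\Hom(F,E\otimes K^i)$. The map $\beta$ is injective, and its image is the space of locally split extensions. For $\varphi:F\to\C_x\otimes K^i$, the extension $\alpha(\varphi)$ is locally split if and only if $\varphi$ lifts locally to $E\otimes K^i$, that is, if and only if $\varphi\in R_i$. In that case $\alpha(\varphi)$ is the \v{C}ech class of the differences of local lifts, which is the image of $\varphi$ under $R_i\to B_i\to V_i$. Hence the images of $\alpha$ and $\beta$ are subbundles meeting exactly in $R_i$. Their sum $V_i'$ fits into \eqref{Vi}, and has rank $1+2+(\ell-4)=\ell-1$.

On a fiber $q\simeq\BP^1$ of $P\to S$, we have $R_i|_q=\sO(2)$ and $V_i'|_q=\sO(2)\oplus\sO^{\ell-2}$. So the pairing of $V_i'$ with $R_{1-i}$ vanishes, and $V_i'$ is the annihilator of $R_{1-i}$ by comparing ranks. Hence $(V_i/V_i')|_q=\sO(-2)$, and the last assertion follows.
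\end{proof}

\begin{proposition}\label{key}
Let $U\subset P^{\circ}$ be an open set whose complement has codimension $\ge2$. Then every non-zero coherent subsheaf $\sH\subset V_i'|_U$ of degree zero contains $R_i$ at the generic point.
\end{proposition}

\begin{proof}
Otherwise $\sH$ embeds into $T_{S^{\circ}}\oplus(W_i\otimes\sO)$ by \eqref{Vi}, and \eqref{Vi} splits over its image. Let $\sH_1$ be the intersection of $\sH$ with the first summand, and let $\sH_2$ be its projection to the second. After removing a subset of codimension $\ge2$ from $U$, both are locally free. Note that sections of vector bundles, and in particular splittings, extend from $U$ to $P^{\circ}$.

We have $\deg\sH_1\le0$, with equality only if $\sH_1=0$ or $\sH_1=T_{S^{\circ}}$. Indeed, this is Lemma \ref{A} (2) in rank one, and Lemma \ref{A} (1), applied to the determinant of the inclusion, in rank two.

The Pl\"ucker coordinates of $\sH_2$ are sections of $(\det\sH_2)^{-1}$, not all zero. So $\deg\sH_2\le0$ by Lemma \ref{A} (1). In the case of equality, a non-zero coordinate vanishes nowhere, and the ratios of the coordinates are constant. Then $\sH_2=W\otimes\sO$ for a subspace $W\subset W_i$.

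Since $\deg\sH=0$, equality holds for both $\sH_1$ and $\sH_2$. The case $\sH_1=T_{S^{\circ}}$ contradicts Lemma \ref{A} (3). So $\sH_1=0$, and $\sH$ is the graph of a homomorphism $W\otimes\sO\to T_{S^{\circ}}$ with $W\ne0$. This homomorphism vanishes by Lemma \ref{A} (2). Thus \eqref{Vi} splits over $W\otimes\sO_{P^{\circ}}$, contrary to Lemma \ref{A} (4).
\end{proof}

\section{Invariant foliations and the first dynamical degree}

We first describe how $f$ acts on the threefolds $j_E(\BP(E))$. For $E\in M'$, put $f(E)=g_*E\otimes L'$. A sheaf is $h$-stable if and only if its double dual is. Since $f$ is isomorphic in codimension one, Lemma \ref{boundary} shows that $f(E)\in M'$ for $E$ in a dense open subset of $M'$; here we use that $L'\cdot C=0$. For such $E$, the map $f$ is a local isomorphism at every point of $j_E(\BP(E))$, and
\begin{equation}\label{equiv}
f\circ j_E=j_{f(E)}\circ\hat g ,
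\end{equation}
where $\hat g:\BP(E)\to\BP(f(E))$ is the natural isomorphism covering $g$. It preserves $R$ and acts as $g$ on $\Lambda$-components.

\begin{theorem}\label{nofol}
Let $X\to M$ be a connected finite \'etale cover, and let $f_X\in\Bir(X)$ be a lift of $f^n$ for some $n\ge1$. Then $f_X$ preserves no foliation.
\end{theorem}

\begin{proof}
Replacing $g$ by $g^n$, we may assume that $n=1$. The map $f_X$ is a local isomorphism over every point at which $f$ is. Suppose that $\sG$ is an invariant foliation, with conormal sheaf $\sN$ and singular set $\Sigma$.

For $E\in M'$, the threefold $\BP(\tau^*E)$ is simply-connected. So the map $\BP(\tau^*E)\to M$ induced by $j_E$ lifts to $X$. The pairs $y=(E,j)$, where $j:\BP(\tau^*E)\to X$ is such a lift, form a finite \'etale cover $Y$ of $M'$. Choose a lift of $g$ to $\tilde S$, and lift $\hat g$ accordingly. By \eqref{equiv},
$$(E,j)\mapsto(f(E),f_X\circ j\circ\hat g^{-1})$$
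is a birational self-map of $Y$. It permutes the finitely many components of $Y$.

Over each component of $Y$, the images of the maps $j$ sweep out a divisor, by Lemma \ref{boundary}. So for general $y$ the image of $j$ is not contained in $\Sigma$. We attach to $y$ three divisor classes on $P^{\circ}$:
\begin{enumerate}
\item[(a)] the class of the divisorial part of $j^{-1}(\Sigma)$;
\item[(b)] the determinant of the saturated subsheaf $\sH_0\subset V_0'$ which equals $j^*\sG\cap V_0'$ at the generic point;
\item[(c)] the determinant of the saturated subsheaf $\sH_1\subset V_1'$ which equals $j^*\sN\cap V_1'$ at the generic point.
\end{enumerate}
These objects vary in algebraic families over a dense open subset of $Y$. Hence their $\Lambda$-components are constant on a dense open subset of each component of $Y$. By the last assertion of Proposition \ref{filt}, the differential of $f_X$ respects the subbundles $V_i'$. So it carries the three objects at $y$ to those at the image of $y$. It follows that the $\Lambda$-components are periodic under $g$, and therefore vanish. That is, {\it all three classes have degree zero}.

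Fix a general $y$. By Lemma \ref{A} (1), the divisor in (a) is zero. So $j^{-1}(\Sigma)$ has codimension $\ge2$ in $P^{\circ}$, and a general fiber $q$ of $P^{\circ}\to S^{\circ}$ does not meet it.

We claim that $R_0\subset j^*\sG$ and $R_1\subset j^*\sN$ at the generic point of $P^{\circ}$. Suppose that $R_0\not\subset j^*\sG$. Then $\sH_0=0$ by Proposition \ref{key}. As $V_0'$ has corank one, $\sG$ has rank one and $j^*\sG\not\subset V_0'$. Since $V_0'$ is the annihilator of $R_1$, we get $R_1\not\subset j^*\sN$. By Proposition \ref{key} again, $\sH_1=0$ and $\sN$ has rank one. So $\ell=2$, which is false. The same argument, with the roles of $\sG$ and $\sN$ exchanged, shows that $R_1\subset j^*\sN$.

The differential of $j$ maps $T_q=\sO(2)$ into $R_0|_q$, by the Harder-Narasimhan filtration of $V_0|_q$. So $j(q)$ is tangent to $\sG$ and disjoint from $\Sigma$. Bott's connection then induces a holomorphic connection on $j^*\sN|_q$, and this bundle is trivial because $q\simeq\BP^1$. But it contains $R_1|_q=\sO(2)$, a contradiction.
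\end{proof}

\begin{proposition}\label{degree}
$d_1(f)=\lambda$.
\end{proposition}

\begin{proof}
Let $A$ be very ample on $M$. For $E\in M'$, let $a(E)\in\Lambda_{\Q}$ be the $\Lambda$-component of $j_E^*A$. It takes finitely many values, and these are non-zero by Lemma \ref{A} (1). For very general $E$, the $\Lambda$-component of $j_E^*(f^n)^*A$ is $(g^n)^*a(f^n(E))$ by \eqref{equiv}. As the characteristic polynomial of $g^*$ on $\Lambda$ is irreducible, this vector has norm at least $c\lambda^n$, with $c>0$. So $d_1(f)\ge\lambda$ by \eqref{d1}.

For the converse, we use the Donaldson homomorphism
$$\mu:N^1(S)_{\R}\to N^1(M)_{\R},\qquad \mu(x)=\tfrac14\,p_*\big((4c_2(\sF)-c_1(\sF)^2)\cdot x\big),$$
where $\sF$ is a (possibly twisted) universal sheaf on $M\times S$. The class $4c_2-c_1^2$ does not change under twists by line bundles, and $f$ is isomorphic in codimension one. Hence $f^*\mu(x)=\mu(g^*x)$. Let $H$ be a rational ample class close to $h$. By a theorem of Le Potier and J. Li (\cite{Li93}, \cite[Section 8.2]{HL10}), a multiple of $\mu(H)$ is the class of a globally generated line bundle, whose morphism is injective on the locus of slope stable vector bundles. This locus is dense in $M$ by Lemma \ref{boundary}, so $\mu(H)$ is big. Now \eqref{d1} gives $d_1(f)\le\lambda$.
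\end{proof}

\section{Odd dimensional rational manifolds and Calabi-Yau manifolds}

It remains to identify $M$ and its universal cover. Theorem \ref{main} will follow from the next two theorems.

\begin{theorem}\label{rat}
If $S$ is a Coble surface, then $M$ is rational.
\end{theorem}

\begin{proof}
Let $e_0$ be the class of a line and let $e_1,\dots,e_{10}$ be the exceptional classes. If all the numbers $\xi_0\cdot(e_0-e_i)$ were even, then $\xi_0$ would be congruent to $0$ or $K$ modulo $2N^1(S)$, which is not the case. So $S$ has a $\BP^1$-fibration over $\BP^1$ whose fiber class $\phi$ has odd product with $\xi_0$.

The restriction of a vector bundle $F\in M$ to the generic fiber has odd degree, so it has a unique destabilizing line subbundle. Therefore $F$ has a unique saturated line subsheaf $A$ such that, in the sequence
$$0\to A\to F\to B\otimes I_Z\to0 ,$$
we have $A\cdot\phi>B\cdot\phi$. This sequence does not split, as $F$ is stable.

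Fix $A$, and hence $B$ and the length $m$ of $Z$. The space $\Hom(B\otimes I_Z,A)=H^0(A\otimes B^{-1})$ does not depend on $Z$. The space $\Ext^2(B\otimes I_Z,A)$ is dual to $\Hom(A,B\otimes K\otimes I_Z)$, which vanishes by the degree on $\phi$. So the spaces $\Ext^1(B\otimes I_Z,A)$ form a vector bundle over the Hilbert scheme $S^{[m]}$. Its projectivization $Y_A$, if non-empty, is rational, because $S^{[m]}$ is. The open subset of $Y_A$ on which the middle term is a vector bundle in $M$ maps injectively to $M$, by the uniqueness of $A$.

By Lemma \ref{boundary}, the images of these countably many morphisms cover a dense open subset of $M$. So one of them is dominant, and therefore birational.
\end{proof}

\begin{theorem}\label{CY}
If $S$ is an Enriques surface, then $\pi_1(M)$ is finite, the universal cover $X$ of $M$ is a Calabi-Yau manifold, and $f$ lifts to $f_X\in\Bir(X)$.
\end{theorem}

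\begin{proof}
By Proposition \ref{smooth} and the Beauville-Bogomolov theorem \cite{Be83}, some finite \'etale cover $X$ of $M$ is a product of an abelian variety, Calabi-Yau manifolds and hyperk\"ahler manifolds. This property passes to further finite \'etale covers. So we may assume that $\pi_1(X)$ is a characteristic subgroup of $\pi_1(M)$. As $f$ is isomorphic in codimension one, it induces an automorphism of $\pi_1(M)$, and hence lifts to $f_X\in\Bir(X)$.

By Theorem \ref{nofol}, $f_X$ is primitive. So the Albanese variety of $X$ is either a point or $X$ itself. The latter is impossible, since $M$ contains rational curves. Thus $X=X_1\times\dots\times X_r$, with Calabi-Yau or hyperk\"ahler factors, and $X$ is simply-connected.

Each $T_{X_i}$ is simple, and $X_i$ has no non-zero vector field or $1$-form. Hence $H^0(X,\sEnd(T_X))=\C^r$. The map $f_X$ is isomorphic in codimension one, so it acts on this algebra and permutes its minimal idempotents. An iterate of $f_X$ therefore preserves each $T_{X_i}\subset T_X$, and $r=1$ by Theorem \ref{nofol}. Since $\ell$ is odd, $X$ is not hyperk\"ahler.
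\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(M,f)$ in the Coble case and $(X,f_X)$ in the Enriques case. By Theorems \ref{rat} and \ref{CY}, these varieties are of the required types. Assertion (1) is shown for $f$ in Set-up \ref{setup}, and it passes to the \'etale cover. Assertion (2) is Theorem \ref{nofol}. Assertion (3) for $f$ follows from Propositions \ref{entropy} and \ref{degree}. Finally, $d_1(f_X)=d_1(f)$ by \eqref{d1}, and $h_{\rm top}(f_X)\ge k\log\lambda$ because the separated sets in the proof of Proposition \ref{entropy} lift to $X$.
\end{proof}

\end{document}
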